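\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HSC}{HSC}

\title[Local rigidity of Hermitian space forms]{Hermitian metrics of nonzero constant holomorphic sectional curvature are K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Hermitian metric whose Chern holomorphic sectional curvature is a nonzero constant is K\"ahler, in every dimension and with no compactness or completeness assumption. Wang and Zheng proved this for compact manifolds; we replace the global step of their proof by a local argument. As an application, complete Hermitian manifolds of nonzero constant holomorphic sectional curvature are complex space forms.
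\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classification of space forms rests on a local fact. A Riemannian metric of constant sectional curvature, or a K\"ahler metric of constant holomorphic sectional curvature, is determined near each point by the constant. For a general Hermitian metric, the holomorphic sectional curvature
$$\HSC(X)=R(X,\bar X,X,\bar X)/|X|^4$$
of the Chern connection controls only part of the curvature tensor, and the rest involves derivatives of the torsion. This leads to the following question.

\begin{problem}\label{problem}
Let $(M,g)$ be a Hermitian manifold with $\HSC\equiv c\neq0$. Must $g$ be K\"ahler?
\end{problem}

For compact $M$, the affirmative answer was a long-standing conjecture. Balas--Gauduchon \cite{BG85} and Apostolov--Davidov--Mu\v skarov \cite{ADM96} proved it for surfaces. Qin and Tian proved it for threefolds \cite{QT26}, and in all dimensions when $c<0$ (see the account in \cite{WZ26}). The compact case was completed by Wang and Zheng.

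\begin{thm}[\cite{WZ26}]\label{WZ}
A compact Hermitian manifold with $\HSC\equiv c\ne0$ is K\"ahler.
\end{thm}

Without compactness, Problem \ref{problem} has been answered in dimension three \cite[Theorem C]{QT26} and under further assumptions such as parallel torsion \cite{CZ26b}. Our main result answers it in general.

\begin{thm}\label{main}
Let $(M,g)$ be any Hermitian manifold. If $\HSC\equiv c\neq0$, then $g$ is K\"ahler.
\end{thm}

The classification of K\"ahler space forms \cite{Haw53,Igu54} then gives:

\begin{cor}\label{cor}
A complete simply connected Hermitian manifold with $\HSC\equiv c\ne0$ is holomorphically isometric to projective space with a multiple of the Fubini--Study metric if $c>0$, and to the ball with a multiple of the Bergman metric if $c<0$.
\end{cor}

For $c=0$ the compact and noncompact theories differ. Compact threefolds with $\HSC\equiv0$ are Chern flat \cite{CZ26a}, while complete ones need not be \cite{CCN21}.

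We now describe what is taken from \cite{WZ26}. Let $V=T^{1,0}_pM$. Symmetrizing the two barred indices of $R_{i\bar jk\bar\ell}$, raising them and dividing by $c$ gives a bilinear map
$$L:V\times V\to S^2V,\qquad L(a,a)=a^2,$$
whose first argument is the form index $i$. We call a subspace $0\ne I\subsetneq V$ \emph{absorbing} if $L(I,V)\subset S^2I$.

\begin{thm}[Wang--Zheng]\label{WZlocal}
Let $(M,g)$ be a Hermitian manifold, not necessarily compact, with $\HSC\equiv c\neq0$. If no tangent space has an absorbing subspace, then $g$ is K\"ahler.
\end{thm}

This is our formulation of the local part of their proof of Theorem \ref{WZ}. As explained in \cite[Section 1]{WZ26}, compactness enters that proof only through Appendix A, where it is used to exclude absorbing subspaces. We quote this local part and do not reprove it. The new result, whose proof does not use it, is the following.

\begin{thm}\label{main2}
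Let $(M,g)$ be a Hermitian manifold with $\HSC\equiv c\neq0$. The set of points at which an absorbing subspace exists is closed and nowhere dense.
\end{thm}

Comparing two expressions for the curvature in terms of the torsion, we show that the orthogonal complement of an absorbing distribution is tangent to complex geodesics. Along these the metric satisfies a linear differential equation with a pole. The pole need not lie in the domain of the metric, but a separation of variables lets us reach it algebraically, and there the curvature equation fails. Such finite rank arguments for polarized real analytic functions go back to Calabi \cite{Cal53} and Umehara \cite{Ume88}.

\section{Background materials}

In holomorphic coordinates, $\HSC\equiv c$ is a second order analytic system for $g$. Its symbol at a real covector $\zeta\ne0$ sends a Hermitian form $h$ to the polynomial $|\zeta(X)|^2h(X,\bar X)$, and is injective. Hence $g$ is real analytic \cite{Mor58}. We replace $g$ by $cg/2$, so that
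$$\HSC\equiv2.$$
If $c<0$ this makes $g$ negative definite; only definiteness will be used.

As in \cite{WZ26}, we complexify and regard $g_{i\bar j}(z,w)$ as holomorphic near a \emph{real point}, that is, a point with $w=\bar z$. Let $V$ and $V'$ be the bundles spanned by the $\p/\p z^i$ and the $\p/\p w^j$, where $1\le i,j\le n$. The metric is a pairing $\la a,b\ra$ between them. We write $\p_a,\p_b$ for coordinate derivatives. The Chern connection preserves the pairing, equals $\p_b$ on $V$ in directions $b\in V'$, and equals $\p_a$ on $V'$ in directions $a\in V$. For constant vectors $a,p\in V$ and $b,e\in V'$, put
$$\la\Gamma(a,p),b\ra=\p_a\la p,b\ra,\qquad \la p,\Gamma'(b,e)\ra=\p_b\la p,e\ra .$$
The torsion is $T(a,p)=\Gamma(a,p)-\Gamma(p,a)$, and $T'$ is defined likewise. The curvature is
\begin{equation}\label{R}
R(a,b,p,e)=-\la\p_b\Gamma(a,p),e\ra=-\la p,\p_a\Gamma'(b,e)\ra .
\end{equation}
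Complex conjugation exchanges $z$ with $w$ and unprimed objects with primed ones, so each formula has a \emph{conjugate}. A holomorphic identity valid at all real points holds identically.

We view tensors over $V$ as forms on $V'$, and conversely. Our conventions are
$$ap=\tfrac12(a\otimes p+p\otimes a),\qquad a\wedge p=a\otimes p-p\otimes a,$$
and $\iota$ denotes contraction in the first slot. Set
\begin{align*}
S(a,p;b,e)&=\tfrac12\big(R(a,b,p,e)+R(a,e,p,b)\big)=2L(a,p)(b,e),\\
S'(b,e;a,p)&=\tfrac12\big(R(a,b,p,e)+R(p,b,a,e)\big).
\end{align*}
The curvature hypothesis says $L(a,p)+L(p,a)=2ap$. The next identity is \cite[Lemma 4.2]{WZ26}; see also \cite{CZ26a}.

\begin{lemma}
For $p,a,a'\in V$,
\begin{equation}\label{transport}
2(\nabla_pL)(a,a')=L(T(a,p),a')+L(T(a,a'),p)+L(T(p,a'),a).
\end{equation}
\end{lemma}

\begin{proof}
The left side is skew in $a,a'$. The second Bianchi identity gives
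$$(\nabla_pL)(a,a')-(\nabla_aL)(p,a')=-L(T(p,a),a').$$
Take the alternating sum of its three cyclic permutations.
\end{proof}

\section{Curvature formulas for absorbing subspaces}

The set of points having an absorbing subspace of a given dimension is closed, since Grassmannians are compact. Suppose that Theorem \ref{main2} fails. Then for some $k$ with $0<k<n$, \emph{every point of a nonempty open set has an absorbing subspace of dimension $k$}. We assume this from now on, put $m=n-k$, and shrink the open set when convenient.

\begin{thm}\label{structure}
These subspaces extend to a holomorphic subbundle $I\subset V$ of absorbing subspaces on the complexification, and
$$\nabla_pI\subset I\quad(p\in V),\qquad T(V,V)\subset I.$$
\end{thm}

\begin{proof}
If $I$ is absorbing, then $L(a,i)\equiv2ai$ modulo $S^2I$ for $i\in I$. Hence $L$ induces a map $\bar L$ on $V/I$ with $\bar L(a,a)=a^2$. In particular,
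\begin{equation}\label{inj}
\bar L(a,\cdot)=0\quad\text{implies}\quad a\in I.
\end{equation}
If $I_1,I_2$ are absorbing, then $I_1I_2\subset S^2I_1+S^2I_2$, so one contains the other. Thus the subspace of dimension $k$ is unique and depends continuously on the real point. A solution $\phi\in\operatorname{Hom}(I,V/I)$ of the linearized absorbing condition satisfies $\bar L(\phi i,\cdot)=0$, so $\phi=0$. The implicit function theorem, applied to suitable $km$ of the equations, extends $I$ holomorphically. The other equations hold at real points, hence everywhere.

Differentiate $L(i,a)\in S^2I$ in a direction $p\in V$, use \eqref{transport}, and project to $S^2(V/I)$:
\begin{equation}\label{proj}
\bar L\big(T(i,p)+2\nabla_pi,a\big)+\bar L\big(T(i,a),p\big)=0.
\end{equation}
By \eqref{inj}, taking $a\in I$ gives $T(I,I)\subset I$, and then taking $p\in I$ gives $\nabla_II\subset I$. Therefore
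$$(\nabla_iL)(i,a)=L(T(i,a),i)\in S^2I.$$
This says $i\,T(i,a)\in S^2I$, so $T(I,V)\subset I$. Now \eqref{proj} gives $\nabla_pI\subset I$ for all $p$. Consequently $(\nabla_pL)(i,a)\in S^2I$, and \eqref{transport} gives $i\,T(p,a)\in S^2I$. Hence $T(p,a)\in I$.
\end{proof}

Let $I'\subset V'$ be the conjugate of $I$, and put
$$H=(I')^\perp\subset V,\qquad H'=I^\perp\subset V'.$$
Then $V=H\oplus I$ and $V'=H'\oplus I'$. By Theorem \ref{structure}, $H$ depends only on $z$ and $H'$ only on $w$. Sections of $H$ and $H'$ are understood to depend only on $z$ and $w$, respectively, unless other coefficients are specified.

\begin{lemma}\label{formulas}
There are tensors $\lambda:H\otimes V\to\Lambda^2H$ and $\lambda':H'\otimes V'\to\Lambda^2H'$, depending only on $z$ and on $w$ respectively, such that for $v\in H$ and $\xi\in H'$,
\begin{equation}\label{lambda}
\begin{aligned}
S(a,p;\xi,b)&=2\la a,\xi\ra\la p,b\ra+\lambda'(\xi,b)(a,p),\\
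S'(b,e;v,a)&=2\la v,b\ra\la a,e\ra+\lambda(v,a)(b,e).
\end{aligned}
\end{equation}
For sections $v$ of $H$ and $\xi$ of $H'$,
\begin{gather}
(\p_b\Gamma)(v,a)+(\p_b\Gamma)(a,v)=-4\la v,b\ra a-2\iota_b\lambda(v,a),\label{dGamma}\\
R(a,b,v,e)=S(a,v;b,e)+\tfrac12\la\nabla_av,T'(b,e)\ra,\label{Rv}\\
\lambda'(\xi,b)(a,v)+\tfrac12\la T(v,a),\nabla_b\xi\ra
=\lambda(v,a)(b,\xi)-\tfrac12\la\nabla_av,T'(b,\xi)\ra.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Define $\lambda'$ by \eqref{lambda}. It is skew in $a,p$ by the curvature hypothesis, and vanishes for $a\in I$ because $I$ is absorbing. Since $T$ takes values in $I$, \eqref{transport} shows that $\lambda'$ is independent of $z$. Conjugation gives $\lambda$, and \eqref{dGamma} follows from \eqref{R}.

Differentiating $\la v,T'(b,e)\ra=0$ along $a$ gives
$$R(a,b,v,e)-R(a,e,v,b)=\la\nabla_av,T'(b,e)\ra,$$
which is \eqref{Rv}. Its conjugate yields
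$$R(a,b,v,\xi)=S'(b,\xi;v,a)-\tfrac12\la T(v,a),\nabla_b\xi\ra.$$
Comparing this with \eqref{Rv} for $e=\xi$ proves \eqref{key}.
\end{proof}

\section{Torsion computations}

In this section we show that geodesics tangent to $H$ remain tangent to $H$.

\begin{thm}\label{geodesic}
For sections $v,v'$ of $H$, we have $\nabla_vv\in H$ and $\lambda(v,v')=-v\wedge v'$.
\end{thm}

Let $\widehat H$ be spanned by $H$ and all the vectors $\nabla_vv$. By \eqref{dGamma}, these vectors are independent of $w$ modulo $H$. So $\widehat H$ depends only on $z$, and we may assume that it has constant rank. For $\kappa\in\widehat H$, put $\tau(\kappa)=\la\kappa,T'(\cdot,\cdot)\ra$. Then $\tau(H)=0$, and \eqref{lambda} and \eqref{Rv} give
\begin{equation}\label{tau}
\tau(\nabla_vv)=2\lambda(v,v).
\end{equation}
Thus $\tau$ maps $\widehat H$ to $\Lambda^2H$ and is independent of $w$.

Fix a nowhere vanishing section $v$ of $H$. Write $Aa=T(v,a)$, $Pa=\nabla_av$ and $v_\xi=\la v,\xi\ra$, and define
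\begin{align*}
\cZ&=\{a\in V: Pa\in\widehat H,\ \tau(Pa)=2\lambda(v,a)\},\\
\cY_j&=\{a\in I: A^ja=0,\ A^ia\in\cZ\text{ for all }i\ge0\}.
\end{align*}
These are subbundles on a dense open set.

\begin{lemma}\label{nonzero}
If $\widehat H\ne H$, then $\cY_1\neq0$.
\end{lemma}

\begin{proof}
It suffices to work at a real point. Since $\tau$ takes values in $\Lambda^2H$, the space $\widehat H$ annihilates $T'(V',I')$. By conjugation $A(I)\ne I$, so $d=\dim\ker(A|_I)\geq1$. The annihilator $F\subset V$ of $T'(\bar v,I')$ contains $\widehat H$, and $\dim F/H=d$.

For $a\in\ker(A|_I)$, the left side of \eqref{key} vanishes for all $\xi$ and $b$. Taking $b\in I'$ shows that $Pa\in F$. As $\dim F/\widehat H<d$, there is such an $a\neq0$ with $Pa\in\widehat H$. Then \eqref{key} gives $\tau(Pa)=2\lambda(v,a)$.
\end{proof}

\begin{lemma}\label{chain}
If $\cY_1\ne0$, then at each point there are $j\in\{1,\dots,n\}$ and $0\ne v'\in V/I$ with
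\begin{equation}\label{eigen}
\bar L(v',v)=(2j+2)\,vv'.
\end{equation}
\end{lemma}

\begin{proof}
The conclusion is a closed condition, so we work where all ranks are constant. Let $a$ be a section of $\cZ\cap I$ and let $\xi\in H'$. By \eqref{R} and \eqref{Rv},
$$(\p_\xi P)a=-\iota_\xi\lambda(v,a)\in H.$$
Since $\widehat H$, $\tau$ and $\lambda$ are independent of $w$, it follows that $\p_\xi a\in\cZ$. The left side of \eqref{dGamma} is $(\p_b(A+2P))a$, so we also get $(\p_\xi A)a=-4v_\xi a$. Hence, for a section $a$ of $\cY_j$,
\begin{equation}\label{comm}
A^i\p_\xi a=\p_\xi(A^ia)+4iv_\xi A^{i-1}a\in\cZ\qquad(i\geq1).
\end{equation}

For $a\in I$, define a bilinear form on $H'$ by
$$\nu_a(\xi,\xi')=\la a,\nabla_\xi\xi'\ra=-\la\p_\xi a,\xi'\ra.$$
If $\nu_a=0$ for all $a\in\cY_j$, then $\p_\xi$ maps sections of $\cY_j$ to sections of $\cY_{j+1}$. In that case \eqref{comm} with $v_\xi\ne0$ shows that $\cY_j\ne\cY_{j-1}$ implies $\cY_{j+1}\ne\cY_j$. So there is a least $j\le n$ for which some section $a$ of $\cY_j$ has $\nu:=\nu_a\ne0$.

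Put $p=\p_\xi a\in\cZ$. By minimality and \eqref{comm}, the vector $\p_\xi(Aa)-4(j-1)v_\xi a$ lies in $\cY_j$ and is killed by $A^{j-1}$. Thus $Ap\equiv4jv_\xi a$ modulo $\cY_{j-1}$, and $\nu_{Ap}=4jv_\xi\nu$. The right side of \eqref{key} vanishes for $p$. Using \eqref{lambda}, we obtain for $\xi,\xi_1,\xi_2\in H'$
\begin{equation}\label{dagger}
S(p,v;\xi_1,\xi_2)=-2\nu(\xi,\xi_1)v_{\xi_2}-2jv_\xi\,\nu(\xi_2,\xi_1).
\end{equation}

The left side is symmetric in $\xi_1,\xi_2$. Taking $v_\xi=0$ shows that $\nu$ vanishes on $v^\perp\times v^\perp$. Taking $\xi=\xi_1=\xi_0$, with $v_{\xi_0}=1$ and $v_{\xi_2}=0$, gives $j\nu(\xi_2,\xi_0)=(j+1)\nu(\xi_0,\xi_2)$. Therefore
$$\nu=j\,v\otimes v'+(j+1)\,v'\otimes v$$
for some $0\ne v'\in V/I$. For $\xi=\xi_0$ we have $p\equiv-jv'-(j+1)v'_{\xi_0}v$ modulo $I$, and the symmetric part of \eqref{dagger} reads
$$\bar L(p,v)=pv-j(2j+1)vv'.$$
This is \eqref{eigen}.
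\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesic}]
Suppose $\widehat H\ne H$ and fix a point. By Lemmas \ref{nonzero} and \ref{chain}, \eqref{eigen} is solvable for every nonzero $v\in H\cong V/I$. So for some $j$, its solutions form a subvariety of $\mathbb P^{m-1}\times\mathbb P^{m-1}$ of dimension at least $m-1$. Such a subvariety meets the diagonal, because the diagonal has class $\sum_ih_1^ih_2^{m-1-i}$ in terms of the two hyperplane classes. This gives $v^2=(2j+2)v^2$ with $v\neq0$, a contradiction.

Hence $\widehat H=H$, and $\lambda(v,v)=0$ by \eqref{tau}. Finally, \eqref{lambda} gives $\lambda(v,v')-\lambda(v',v)=-2v\wedge v'$.
\end{proof}

\section{Poles of the metric along geodesics}\label{poles}

Fix a real point $o$ and $0\neq\xi_0\in H'_o$. For a section $\xi$ of $H'$, the form $\la\cdot,\xi\ra$ is $d_z$-closed, since $T$ takes values in $I$. Define $\bX\in(H')^*$ by
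$$d_z\bX(\xi)=\la\cdot,\xi\ra,\qquad\bX|_{z=z(o)}=0,$$
and let $\bY\in H^*$ be its conjugate. Integrating the conjugate of \eqref{dGamma} gives, for vector fields $b=b(w)$,
\begin{equation}\label{sym}
\nabla_\xi b+\nabla_b\xi=Bb-4\bX(\xi)b-2\iota_{\bX}\lambda'(\xi,b),
\end{equation}
where $Bb$ depends only on $w$. If $b=\xi'$ is a section of $H'$, then $B\xi'\in H'$ by Theorem \ref{geodesic}, and the right side equals $B\xi'-2\bX(\xi)\xi'-2\bX(\xi')\xi$.

By Theorem \ref{geodesic}, the slice $z=z(o)$ is locally foliated by geodesics tangent to $H'$, one of which has initial vector $\xi_0$. Choose coordinates $w=(y,s)\in\mathbb C\times\mathbb C^{n-1}$ in which their velocity is $\xi=\p_y$, and put $X=\bX(\xi)$. Then $\nabla_\xi\xi=-2X\xi$, so $d_z(X_y+X^2)=0$ and hence $X_y=-X^2$. Near a real point where $X\ne0$, we get
\begin{equation}\label{delta}
X=\frac1\delta,\qquad\delta=y-q(z,s),\qquad\la\cdot,\xi\ra=\frac{d_zq}{\delta^2}.
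\end{equation}

At this point, let $\cA$ and $\cB$ be the fields of germs of meromorphic functions of $(z,s)$ and of $(y,s)$. Let $\cA\cB$ be the ring of finite sums of products. It is stable under all coordinate derivatives.

\begin{lemma}\label{dvr}
The ring $\cA\cB$ has a localization $\cO$ which is a discrete valuation ring with maximal ideal $\delta\cO$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the field of meromorphic germs in $s$. Elements of $\cB$ independent over $\mathcal C$ have nonzero Wronskian in $y$, so they are independent over $\cA$. Thus $\cA\cB=\cA\otimes_{\mathcal C}\cB$. Both $q$ and $y$ are transcendental over $\mathcal C$, so
$$\cA\cB/(\delta)=\cA\otimes_{\mathcal C(t)}\cB,$$
where $t$ acts as $q$ and as $y$. This ring is nonzero and reduced. Let $\cO$ be the localization of $\cA\cB$ at a prime minimal over $\delta$. Then $\cO/\delta\cO$ is a field.

The ideal $\bigcap_l\delta^l\cO$ is stable under $\p_y$. If it contained $\sum a_if_i\ne0$, with $a_i\in\cA$ and independent $f_i\in\cB$, then inverting the Wronskian matrix would show that it contains a unit $a_i$. So this ideal is zero.
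\end{proof}

We write $\ord$ for the valuation, and $O(\delta^l)$ for an element of $\delta^l\cO$. Nonzero elements of $\cA$ and $\cB$ are units. A vector field $D$ with coefficients in $\cO$ preserves $\cO$ and lowers orders by at most one. It does not lower them if $D\delta=O(\delta)$, and it lowers each nonzero order by exactly one if $D\delta$ is a unit. We shall also use variation of constants: if $F$ is holomorphic, $C(w)$ is a holomorphic matrix, and $\p_yF-FC$ is a finite sum of products of holomorphic functions of $(z,s)$ and of $w$, then so is $F$.

For a section $v$ of $H$ we have $\p_y\bY(v)=v(q)/\delta^2$. Hence
\begin{equation}\label{Y}
\bY(v)=-\frac{v(q)}\delta+\eta(v),\qquad
\la v,b\ra=\frac{v(q)\,b(\delta)}{\delta^2}-\frac{b(v(q))}{\delta}+b(\eta(v)),
\end{equation}
with $\eta(v)\in\cA$. For some $v$ we have $v(q)\ne0$. So $b(\delta)=O(\delta)$ for every $b\in I'$ with coefficients in $\cO$. By \eqref{delta}, $a(\delta)=0$ for $a\in I$.

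Suppose now that $a_i$ and $b_j$ are frames of $I$ and $I'$ with coefficients in $\cO$, whose classes in $V/H$ and $V'/H'$ depend only on $z$ and on $w$, respectively. Put $h_{ij}=\la a_i,b_j\ra$. For constant linear combinations $a$ and $b$ of these frames, the Gauss equation for the quotient bundle $V/H$ reads
\begin{equation}\label{gauss}
2h(a,b)^2=\big(-\p_a\p_bh+\p_ah\,h^{-1}\p_bh\big)(a,b)-\la\p_ba,\p_ab\ra.
\end{equation}
Here $\p_a\p_bh$ is the mixed coordinate Hessian, $\p_ba\in H$ and $\p_ab\in H'$.

\begin{lemma}\label{rank}
Suppose that $G=\delta^4h$ has entries in $\cO$ and has rank $\rho$ modulo $\delta$. If $h^{-1}=E+O(\delta)$ for a matrix $E$ over the fraction field of $\cO$, then
$$\rho(\rho+1)/2\le\rank E.$$
\end{lemma}

\begin{proof}
The matrices $\p_ah$ and $\p_bh$ are $O(\delta^{-4})$, and $\p_a\p_bh=O(\delta^{-6})$. The last term of \eqref{gauss} is $O(\delta^{-2})$ by \eqref{Y}. Thus
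$$2G(a,b)^2+O(\delta)=\delta^8(\p_ah\,E\,\p_bh)(a,b).$$
View both sides as bilinear forms in $a^2$ and $b^2$. The right side has rank at most $\rank E$. Modulo $\delta$, the left side is twice the symmetric square of $G$, of rank $\rho(\rho+1)/2$.
\end{proof}

Finally, let $a\in V$ have coefficients in $\cA$ and satisfy $a(q)=0$. For $b=b(w)$, put $\Theta(a,b)=a(b(q))$. Then $\la a,\nabla_b\xi\ra=\Theta(a,b)/\delta^2$, and \eqref{sym} gives
\begin{equation}\label{row}
\p_y\la a,b\ra+\frac{\Theta(a,b)}{\delta^2}
=\la a,Bb\ra-\frac4\delta\la a,b\ra-2\la a,\iota_{\bX}\lambda'(\xi,b)\ra.
\end{equation}

\section{Absorbing subspaces of codimension at least two}

\begin{thm}\label{codim2}
The case $m\geq2$ does not occur.
\end{thm}

Write $H_0=H\cap\ker d_zq$, a subspace defined over $\cA$.

\begin{lemma}\label{nondeg}
We have $\bX=O(\delta^{-1})$. Modulo $\delta$, no nonzero vector $v\in H_0$ satisfies $\Theta(v,H')=0$.
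\end{lemma}

\begin{proof}
For a section $\xi'$ of $H'$,
$$\p_y\bX(\xi')+\xi'(X)=\bX(B\xi')-2X\bX(\xi').$$
Indeed, both sides have the same $d_z$ by \eqref{sym}, and both vanish at $z=z(o)$. Multiplying by $\delta^2$ and using variation of constants gives $\delta^2\bX(\xi')\in\cA\cB$. Choose $v\in H$ with $v(q)\neq0$. Then $v(\bX(\xi'))=\la v,\xi'\ra=O(\delta^{-2})$ by \eqref{Y}, so $\bX=O(\delta^{-1})$.

For $v\in H_0$ with coefficients in $\cA$, \eqref{Y} gives
\begin{equation}\label{vrow}
\la v,b\ra=-\Theta(v,b)/\delta+O(1).
\end{equation}
The terms of order $-2$ in \eqref{row} then yield
$$\Theta(v,b)\equiv-\Theta\big(v,\delta\,\iota_{\bX}\lambda'(\xi,b)\big)\pmod\delta.$$
The second argument on the right lies in $H'$. So over the residue field, $\Theta(v,H')=0$ implies $\Theta(v,V')=0$. The latter is a linear system with coefficients in $\cA$, so we need only consider solutions $v$ over $\cA$.

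For such $v$, let $r$ be the row of pairings of $v$ with a frame of $H'$. By \eqref{vrow} and \eqref{row},
$$r=O(1),\qquad\p_yr=rB-2r/\delta.$$
A nonzero solution of this equation has order $-2$. Hence $r=0$, and $v\in H\cap I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim2}]
Let $v\in H_0$ and $a\in\ker d_zq$ have coefficients in $\cA$. Integrating \eqref{dGamma} in $w$ and using \eqref{Y}, we find
$$\Gamma(v,a)+\Gamma(a,v)=\frac{2e}\delta+O(1),\qquad e=\iota_{d_zq}\lambda(v,a)\in H_0.$$
The functions $X$ and $\bX(\xi')$ have parallel differentials in the $z$-directions, and $v(X)=a(X)=0$. So the covariant Hessian of $f=\bX(\xi')/X\in\cO$ vanishes on $(v,a)$ and on $(a,v)$. It follows that $e(f)=O(\delta)$. But
$$e(f)=\delta\la e,\xi'\ra\equiv-\Theta(e,\xi')\pmod\delta.$$
Lemma \ref{nondeg} gives $e\equiv0$, and so $e=0$ because its coefficients lie in $\cA$.

By analytic continuation, at $o$ we have $\iota_{\xi_0}\lambda(v,a)=0$ whenever $\la v,\xi_0\ra=\la a,\xi_0\ra=0$. Here $o$ and $\xi_0$ are arbitrary. For $a\in I$ and $v\in H$, the two-form $\lambda(v,a)$ on $H'$ therefore has a hyperplane in its kernel, so it vanishes. Since $m\ge2$ and $\lambda(v,v')=-v\wedge v'$ on $H$, we obtain
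$$I=\{a\in V:\lambda(H,a)=0\}.$$

Thus $I$ depends only on $z$, and $I'$ only on $w$. Choose frames $a_i(z)$ and $b_j(w)$ for them. Then $\la a_i,\nabla_b\xi\ra=0$, and \eqref{row} becomes $\p_yG=GC(w)$ for some matrix $C$. So $G$ is the product of an invertible matrix over $\cA$ and one over $\cB$. Hence $\rho=k$ and $h^{-1}=O(\delta^4)$, which contradicts Lemma \ref{rank}.
\end{proof}

\section{Absorbing hyperplanes and proofs of the main results}

\begin{thm}\label{codim1}
The case $m=1$ does not occur.
\end{thm}

Now $\lambda=\lambda'=0$. Let $z=(x,u)$ be the coordinates conjugate to $(y,s)$, so that $\p_x$ spans $H$. We may change $y$ by a M\"obius transformation depending holomorphically on $s$, and $x$ by its conjugate. With $X$ defined by $\nabla_{\p_y}\p_y=-2X\p_y$, this preserves $X_y=-X^2$, and Section \ref{poles} applies in the new coordinates.

The conjugate of $X$ is $Y=-q_x/\delta+\eta$, with $\eta\in\cA$. The equation $Y_x=-Y^2$ gives $q_{xx}=-2\eta q_x$ and $\eta_x=-\eta^2$. So $q$ is a M\"obius function of $x$. The bundles $I=\ker d_zX$ and $I'=\ker d_wY$ have the frames
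$$a_i=\p_{u_i}-\frac{q_{u_i}}{q_x}\p_x,\qquad b_j=\p_{s_j}+\beta_j\p_y,\qquad
\beta_j=q_{s_j}+\delta\frac{q_{xs_j}}{q_x}-\delta^2\frac{\eta_{s_j}}{q_x}.$$
These frames are conjugate and $a_i$ is independent of $y$. So $\beta_j$ is independent of $x$. It is a polynomial in $y$ of degree at most two, with $\beta_j(q)=q_{s_j}$. Define the matrix polynomial
$$\Theta_{ij}(y)=\p_{u_i}\beta_j(y),$$
whose coefficients depend on $(u,s)$. Then $\Theta(a_i,\p_{s_j})=\Theta_{ij}(q)$, and the conjugate transpose of $\Theta(y)$ is
\begin{equation}\label{star}
\Theta^*(x)=\big(\p_{s_j}(-q_{u_i}/q_x)\big)=-\Theta(q)/q_x.
\end{equation}

Write $B\p_{s_j}=\sum_lB_{lj}\p_{s_l}+\gamma_j\p_y$. Equation \eqref{row} and its conjugate become
\begin{equation}\label{ode}
\p_yG=GB-\delta^2\Theta(q),\qquad
\p_xh=B^*h-4Yh+\frac{q_x}{\delta^2}\Theta(y),
\end{equation}
where $G=\delta^4h$. In particular, $G$ has entries in $\cA\cB$. Pairing \eqref{sym} for $b=\p_{s_j}$ with $\p_x$, and using $Y_{s_j}=-\beta_jY_y$, gives $2\p_y\beta=\beta B-\gamma$. Hence
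\begin{equation}\label{Theta}
2\p_y\Theta=\Theta B,\qquad2\p_x\Theta^*=B^*\Theta^*.
\end{equation}
Therefore the left kernel $K$ and the right kernel $K'$ of $\Theta$ depend only on $(u,s)$. They are conjugate to each other, and $BK'\subset K'$.

\begin{lemma}\label{rankone}
The matrix $G$ has rank one modulo $\delta$, the matrix $G^{-1}$ is not $O(\delta^{-3})$, and $\det\Theta\not\equiv0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of $G$ modulo $\delta$. Choose rows $\phi_1,\dots,\phi_{k-\rho}$ over $\cO$ which reduce to a basis of its left kernel. Replacing each $\phi$ by $\sum_{l=0}^3(-\delta)^l\p_y^l\phi/l!$, we may assume $\p_y\phi_i=O(\delta^3)$. Comparing orders in \eqref{ode} gives
\begin{equation}\label{small}
\phi_iG=-\tfrac13\delta^3\phi_i\Theta(q)+O(\delta^4).
\end{equation}
For $\kappa\in K$ we have $\p_y(\kappa G)=\kappa GB$. So $G$ sends a basis of $K$ to rows which are independent modulo $\delta$. Hence $K$ is independent of the $\phi_i$ modulo $\delta$. It follows that $\dim K\le\rho$, and that the rows $\phi_i\Theta(q)$ are independent modulo $\delta$.

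Complete the $\phi_i$ to a basis of $\cO^k$, and modify $G$ on the remaining $\rho$ basis rows. This produces a matrix $G_1$ such that $\delta^{-3}G_1$ is invertible over $\cO$ and $\rank(G-G_1)\le\rho$. Lemma \ref{rank}, with $E=\delta^4(G^{-1}-G_1^{-1})$, gives $\rho(\rho+1)/2\le\rho$. So $\rho\le1$.

Suppose $\rho=0$. Then $K=0$ and $h=\delta^{-1}h_0$, where $h_0=-\Theta/3+O(\delta)$ is invertible over $\cO$. We have
$$\p_a\p_b\log\delta=-\frac{\Theta(q)(a,b)}\delta,\qquad
\la\p_ba,\p_ab\ra=-\frac{\Theta(q)(a,b)\,\Theta(y)(a,b)}{\delta^2}.$$
The first term on the right of \eqref{gauss} is $h(a,b)\,\p_a\p_b\log\delta+O(\delta^{-1})$. So the terms of order $-2$ in \eqref{gauss} give
$$\tfrac29\,\Theta(a,b)^2=\big(\tfrac13+1\big)\Theta(a,b)^2,$$
a contradiction. Thus $\rho=1$, and Lemma \ref{rank} with $E=0$ shows that $G^{-1}$ is not $O(\delta^{-3})$.

Suppose $K\neq0$. Then $K$ and $K'$ are lines, spanned by conjugate vectors $\kappa$ and $\kappa'$. The function $f=\kappa G\kappa'$ is nonzero because the metric is definite. Since $BK'\subset K'$, we have $\p_yf\in f\cO$, so $f$ is a unit. On the other hand, $\phi_i\Theta\kappa'=0$. The rows $\kappa G$ and $\delta^{-3}\phi_iG$ therefore form a basis of $\cO^k$. This gives $G^{-1}=O(\delta^{-3})$, a contradiction.
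\end{proof}

\begin{lemma}\label{normal}
Near a general real point, after a M\"obius change of coordinates, one of the following holds:
\begin{enumerate}
\item $\Theta(y)=(y-y_1(s))\Theta_1$;
\item $\Theta(y)=\Theta_0(1+yN)$ with $N$ nilpotent, and $q$ is affine in $x$.
\end{enumerate}
The matrices $\Theta_0,\Theta_1,N$ depend only on $(u,s)$.
\end{lemma}

\begin{proof}
Under M\"obius changes, the entries of $\Theta(y)\p_y$ transform as vector fields on $\mathbb P^1$. So $\det\Theta$ has a divisor of degree $2k$. By \eqref{Theta}, $\p_y\log\det\Theta$ is independent of $u$. Near a general real point, the divisor therefore consists of holomorphic sections $y_j(s)$. We may assume for the moment that they are finite. Similarly, the divisor of $\det\Theta^*$ consists of sections $x_l(u)$.

By \eqref{star}, for each $j$ there is an $l$ with $q(x_l(u),u,s)=y_j(s)$. Differentiating in $s$ gives $\beta(y_j)=\p_sy_j$. Differentiating this in $u$ gives $\Theta(y_j)=0$.

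Now send one $y_j$ to infinity, so that $\Theta$ has degree at most one. If the divisor has a second point, we are in case (1). Otherwise $\det\Theta$ is constant in $y$ and $q(\infty)=\infty$, which is case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim1}]
In both cases of Lemma \ref{normal} we show that $G^{-1}=O(\delta^{-3})$, contrary to Lemma \ref{rankone}.

\emph{Case} (1). Here $B=2/(y-y_1)$ is scalar. By \eqref{ode},
$$G=(y-y_1)^2\,\Theta_1(F+J),\qquad\p_yJ=-\delta^2\frac{q-y_1}{(y-y_1)^2},$$
where $F$ is a matrix over $\cA$ and $J\in\cA\cB$ is a scalar. At real points $h$ is definite, and $\Theta_1$ is a scalar multiple of a Hermitian matrix by \eqref{star}. So $F$ is diagonalizable at general real points, and its minimal polynomial $\mu$ over $\cA$ has no repeated root.

If $\mu(-J)$ is not a unit of $\cO$, then $\mu'(-J)$ is a unit. In that case $\p_y(\mu(-J))$ has order two, so $\mu(-J)$ has order three. Since $\mu(-J)(F+J)^{-1}$ is a polynomial in $F$ and $J$ over $\cA$, we obtain $G^{-1}=O(\delta^{-3})$.

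\emph{Case} (2). Here $B=2N(1+yN)^{-1}$. By \eqref{ode}, $G$ is a polynomial in $y$ over $\cA$, so $\ord$ is the usual order of vanishing at $y=q$. We may therefore fix a general real value $s=\bar u$.

The polar locus $y=q(x)$ of $\la\p_x,\p_y\ra$ is invariant under conjugation, so $x\mapsto\overline{q(x)}$ is a reflection in a line. After an affine change of $x$, we have $q(x)=x$ and $Y=-1/\delta$. By \eqref{star}, $\Theta_0$ and $\Theta_0N$ are skew-Hermitian. Write
$$G=\Theta_0(1+xN)^2Z(1+yN)^2.$$
Equations \eqref{ode} become
$$\p_yZ=-\delta^2(1+xN)^{-1}(1+yN)^{-2},\qquad
\p_xZ=\delta^2(1+xN)^{-2}(1+yN)^{-1}.$$
Hence $Z=Z_0+\delta^3U$, where $Z_0$ is constant and
$$\delta^3U=-2\int_x^y(t-x)(y-t)(1+tN)^{-3}\,dt.$$
The matrix $U$ is a polynomial in $N$ with constant term $-1/3$, and it equals $-\frac13(1+xN)^{-3}$ at $y=x$.

At a real point $y=\bar x$ of the original domain, $\Theta_0Z$ is congruent to $G$, so it is Hermitian and definite. The matrix $Q=\delta^3\Theta_0U$ is Hermitian there as well, because the coefficient of each power of $N$ in the integral is purely imaginary. Since $Z_0$ has rank one by Lemma \ref{rankone}, we have $\Theta_0Z_0=\pm\ell^*\ell$ for a nonzero row $\ell$.

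Thus $Q$ is definite on $\ker\ell$, and has no isotropic plane. Also, $N$ is self-adjoint for $Q$. If $N$ had nilpotency index $r\geq4$, then $N^{r-2}e$ and $N^{r-1}e$ would span an isotropic plane for a suitable vector $e$. Hence $N^3=0$.

Put $W=(\Theta_0U)^{-1}$. Then
$$(\Theta_0Z)^{-1}=\delta^{-3}\left(W\mp\frac{W\ell^*\ell W}{\delta^3\pm\ell W\ell^*}\right).$$
It remains to show that $\ell W\ell^*$ does not vanish identically on $y=x$. If it did, then $\ell(1+xN)^3\Theta_0^{-1}\ell^*=0$ for all $x$. As $N^3=0$, this would give $\ell N^j\Theta_0^{-1}\ell^*=0$ for every $j\geq0$, and so $\ell W\ell^*=0$ for all $x,y$. At a real point, $e=W\ell^*$ would then be a nonzero vector with $\ell e=0$ and
$$e^*\Theta_0Ze=\delta^3e^*\ell^*=0.$$
This contradicts definiteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set is a finite union of closed sets, one for each dimension $k$. By Theorems \ref{codim2} and \ref{codim1}, none of them has an interior point.
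\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Theorem \ref{main2}, the points with no absorbing subspace form a dense open set. By Theorem \ref{WZlocal}, the torsion vanishes there. It vanishes everywhere by continuity, so $g$ is K\"ahler. The corollary follows from \cite{Haw53,Igu54}.
\end{proof}

\end{document}
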